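\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tw}{\mathsf{c}}
\newcommand{\bd}{\mathsf{b}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\title[Twisting-induced bound states for Dirac operators]{Twisting-induced bound states for three-dimensional Dirac operators in thin waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

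\begin{abstract}
We study the Dirac operator with infinite mass (MIT bag) boundary conditions in a bent and twisted tube of $\R^3$ with an arbitrary smooth simply connected cross-section. When the tube is thin, the spectrum near the edges of the gap is governed by
\[
-\frac{d^2}{ds^2}+\tw\,\tau^2-|\bd(\kappa)|^2 ,
\]
where $\tau$ is the rate of twist, $\kappa$ is the curvature vector, and $\tw,\bd$ are given explicitly in terms of the cross-section. For the Dirichlet Laplacian the coefficient of $\tau^2$ is never negative, and twisting yields a Hardy inequality. We prove that this principle fails for relativistic particles: $\tw$ takes every real value. For suitable cross-sections, symmetric about the axis, twisting a straight tube creates as many bound states as one wishes. The Hardy inequality is recovered for large masses.
\end{abstract}

\maketitle

\section{Introduction and main results}

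\subsection{Introduction}
A tube of constant cross-section can be deformed in two ways: it can be bent, and it can be twisted. This article determines how both deformations act on a relativistic particle confined to a thin tube.
\smallskip

For the Dirichlet Laplacian the two effects are opposite. Bending is attractive and produces eigenvalues below the essential spectrum \cite{ES,GJ,DE}. Twisting is repulsive. Ekholm, Kova\v{r}\'ik and Krej\v{c}i\v{r}\'ik \cite{EKK} proved that a locally twisted straight tube satisfies a Hardy inequality as soon as its cross-section is not rotationally invariant. Such a tube has no discrete spectrum, and acquires none under a mild local bending. In the thin-width regime both effects appear in the effective operator of Bouchitt\'e, Mascarenhas and Trabucho \cite{BMT},
\begin{equation}\label{eq:BMT}
-\frac{d^2}{ds^2}+\|\partial_\theta u_D\|^2\,\tau^2-\frac{|\kappa|^2}{4},
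\end{equation}
where $u_D$ is the normalized ground state of the cross-section and $\partial_\theta$ is the angular derivative. The survey \cite{K} is devoted to this competition.
\smallskip

Dirac waveguides with infinite mass boundary conditions were introduced in \cite{BBKOB}, in dimension two. Borrelli, Kerraoui and Ourmi\`eres-Bonafos \cite{BKOB} showed that the eigenvalues of a thin planar guide are described by $-\frac{d^2}{ds^2}-\frac{\kappa^2}{\pi^2}$, and a microlocal proof was later given in \cite{LOR}. Thus bending remains attractive, with a smaller constant. Planar guides, however, cannot be twisted. In dimension three, Ouyang, Mohta and Jaffe \cite{OMJ} formally derived an effective equation for circular cross-sections, which are insensitive to twisting. Exner and Holzmann \cite{EH} treated general tubes with zigzag boundary conditions, for which the problem reduces to the Dirichlet Laplacian. We know of no earlier result on the effect of twisting under infinite mass boundary conditions.
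\smallskip

Theorem \ref{thm:eff} gives the relativistic counterpart of \eqref{eq:BMT}. The coefficient of $\tau^2$ is no longer a square, and Theorem \ref{thm:bind}, our main result, shows that it can be negative. Hence \emph{twisting alone can trap a relativistic particle}. Theorem \ref{thm:mass} confirms that the effect is a relativistic one, since in a given locally twisted tube it disappears for large masses.

As in \cite{BKOB}, we apply the min-max principle to the square of the operator and remove a first order term by a gauge transform. Two new difficulties arise. The first is that twisting changes the boundary condition, so that transverse eigenfunctions are no longer admissible test functions. The second is to decide the sign of the resulting constant. For this we construct a planar domain whose ground state energy \emph{increases} when the domain is stretched, which is impossible for the Dirichlet Laplacian. It consists of two long strips communicating through a narrow slanted window. We use the variational formulation of \cite{ABLO} and properties of the planar ground state recently obtained by Ammari and Qiu \cite{AQ}.

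\subsection{Main results}
We identify $\R^2$ with $\C$ through $z=x+iy$ and write $\partial=\frac12(\partial_x-i\partial_y)$, $\db=\frac12(\partial_x+i\partial_y)$. A dot denotes the Euclidean scalar product. Hermitian products are antilinear in the first variable, and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. By a \emph{cross-section} we mean a bounded, simply connected domain $\omega\subset\C$ of class $C^\infty$. Its outward unit normal $\nu$ is regarded as a complex number.

Let $\Gamma:\R\to\R^3$ be a smooth curve parametrized by arc length, and let $(e_1,e_2,e_3)$ be a smooth direct orthonormal frame with $e_3=\Gamma'$. The curvature vector and the rate of twist are
\[
\kappa:=e_3'\cdot e_1+i\,e_3'\cdot e_2,\qquad \tau:=e_1'\cdot e_2 .
\]
The tube $\Omega_\eps$ is the image of $\R\times\omega$ under
\begin{equation}\label{eq:tube}
(s,z)\mapsto\Gamma(s)+\eps\big(x\,e_1(s)+y\,e_2(s)\big).
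\end{equation}
We assume that
\begin{enumerate}[label=(\Alph*)]
\item $\kappa$ and $\tau$ tend to $0$ at infinity, and all their derivatives are bounded;
\item for small $\eps>0$, the map \eqref{eq:tube} is injective on $\R\times\overline\omega$.
\end{enumerate}
In particular $w:=|\kappa|+|\tau|+|\kappa'|+|\tau'|$ tends to $0$ at infinity. For a straight tube, that is $\kappa=0$, the map \eqref{eq:tube} is injective for every $\eps$.

Let $m\geq0$ and let $N$ be the outward unit normal of $\Omega_\eps$. In the chiral representation, the operator $-i\alpha\cdot\nabla+m\beta$ with the infinite mass condition $-i\beta(\alpha\cdot N)\Psi=\Psi$ reads
\begin{gather*}
\cD(\eps):=\begin{pmatrix}0&-\sigma\cdot\nabla+m\\ \sigma\cdot\nabla+m&0\end{pmatrix},\\
\dom\cD(\eps):=\{(\psi_+,\psi_-)\in H^1(\Omega_\eps,\C^2)^2:(\sigma\cdot N)\psi_\pm=\pm\psi_\pm\text{ on }\partial\Omega_\eps\}.
\end{gather*}
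It is self-adjoint and its spectrum is symmetric about $0$ (see \S\ref{ss:square}).

The transverse operator with mass $M\geq0$ is
\[
H_M:=\begin{pmatrix}M&2\partial\\-2\db&-M\end{pmatrix},\qquad
\dom H_M:=\{(u,v)\in H^1(\omega,\C^2):v=\nu u\text{ on }\partial\omega\}.
\]
Up to replacing $v$ by $iv$, this is the usual planar infinite mass operator. It is self-adjoint with compact resolvent \cite{BFSV}, and we call $E(M)$ its first positive eigenvalue. The eigenvalue $E=E_\omega:=E(0)$ is simple \cite{AQ}. Let $\varphi=(u,v)$ be a normalized eigenfunction, and let $\cR$ be the inverse of $H_0+E$ on the orthogonal complement of its kernel, extended by zero.

For a vector field $Y:\overline\omega\to\C$ we set
\[
\gamma_Y:=\begin{pmatrix}0&i\overline Y\\-iY&0\end{pmatrix},\qquad
T_\omega(Y):=\re\langle\gamma_Y\varphi,-iY\cdot\nabla\varphi\rangle .
\]
With $K(z):=iz$ the generator of rotations, the twisting constant is
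\begin{equation}\label{eq:c}
\tw(\omega):=E\,T_\omega(K)-j^2+\frac E2\langle\sigma_3\varphi,\cR\sigma_3\varphi\rangle,
\qquad j:=\big\langle\varphi,(E\gamma_K-\tfrac12\sigma_3)\varphi\big\rangle\in\R .
\end{equation}
The effective operator is defined by the quadratic form
\begin{equation}\label{eq:qe}
q_e[f]:=\int_\R\Big(|f'|^2+\big(\tw(\omega)\tau^2-|\bd(\kappa)|^2\big)|f|^2\Big)ds,\qquad
\bd(\kappa):=\frac12\int_\omega(\kappa u^2-\overline\kappa v^2),
\end{equation}
on $H^1(\R)$. We write $\mu_n(\cdot)$ for the $n$-th min-max value of a form. The eigenvalues of $\cD(\eps)$ in $(0,E(m\eps)/\eps)$, repeated according to multiplicity, are denoted by $\lambda_1(\eps)\leq\lambda_2(\eps)\leq\dots$

\begin{thm}\label{thm:eff}
Let $\omega$ be a cross-section and $m\geq0$. For small $\eps$, the essential spectrum of $\cD(\eps)^2$ starts at $E(m\eps)^2/\eps^2$. Moreover:
\begin{enumerate}[label=(\roman*)]
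\item If $\mu_n(q_e)<0$, then $\lambda_{2n-1}(\eps)$ and $\lambda_{2n}(\eps)$ exist for small $\eps$, and both are equal to
\[
\frac{E(m\eps)}{\eps}+\frac{\mu_n(q_e)}{2E}\,\eps+\cO(\eps^2).
\]
\item If $w(s)=\cO(|s|^{-1})$ and $q_e[f]\geq c_0\int_\R\frac{|f|^2}{1+s^2}ds$ for some $c_0>0$ and all $f$, then there is $c>0$ such that, for small $\eps$,
\begin{equation}\label{eq:hardy}
\|\cD(\eps)\Psi\|^2-\frac{E(m\eps)^2}{\eps^2}\|\Psi\|^2\geq c\int_{\Omega_\eps}\frac{|\Psi|^2}{1+s^2},\qquad\Psi\in\dom\cD(\eps).
\end{equation}
\end{enumerate}
\end{thm}

For a straight tube with a compactly supported twist $\tau\not\equiv0$, case (ii) occurs when $\tw(\omega)>0$ and case (i) occurs when $\tw(\omega)<0$. The second alternative has no analogue for the Dirichlet Laplacian.

\begin{thm}\label{thm:bind}
For every $\Lambda>0$ and every integer $k\geq2$ there is a cross-section $\omega$, invariant under the rotation of angle $2\pi/k$ about the origin, such that
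\[
\tw(\omega)<-\Lambda .
\]
For this cross-section, $\kappa=0$, any $m\geq0$ and any $\tau\not\equiv0$ satisfying {\rm(A)}, the discrete spectrum of $\cD(\eps)$ is non-empty for all small $\eps$. For a given $\tau$, the number of discrete eigenvalues can be made arbitrarily large by the choice of $\omega$ and $\eps$.
\end{thm}

\begin{thm}\label{thm:mass}
Let $\kappa=0$, let $\tau\not\equiv0$ have compact support, and fix $\eps>0$. If $\omega$ is not a disk centered at the origin, then \eqref{eq:hardy} holds with some $c>0$ for all sufficiently large $m$.
\end{thm}

\begin{rem}
By \eqref{eq:qe}, $|\bd(\kappa)|\leq|\kappa|/2$, so the bending potential is never deeper than in \eqref{eq:BMT}. For the unit disk, $\varphi$ is proportional to $(J_0(Er),J_1(Er)e^{i\theta})$, where $E\approx1.435$ is the first positive root of $J_0=J_1$. This gives $|\bd(\kappa)|=\frac{E}{4E-2}|\kappa|$. Inserting in \eqref{eq:qe} the ground state $2^{-1/2}(\cos\frac{\pi x}4,\sin\frac{\pi x}4)$ of the interval $(-1,1)$, with $\kappa$ real, one finds the value $\kappa/\pi$ of \cite{BKOB}.
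\end{rem}

\begin{rem}\label{rem:all}
If $\omega$ has a rotational symmetry of order $k\geq3$ about the origin, then
\begin{equation}\label{eq:transl}
\tw(\omega+a)=\tw(\omega)+\tfrac12E_\omega^2|a|^2,\qquad a\in\C
\end{equation}
(see \S\ref{ss:bind}). Together with Theorem \ref{thm:bind}, this shows that $\tw$ takes every real value. Our examples with $\tw<0$ are far from convex, and we do not know whether $\tw\geq0$ for all convex cross-sections.
\end{rem}

\section{Preliminaries}
In \S\ref{ss:transverse} we construct the corrector which adapts the transverse ground state to the twist. In \S\ref{ss:shape} we study how $E_\omega$ and $T_\omega$ depend on $\omega$. The reduction to dimension one is carried out in \S\ref{ss:square}. Integrals over $\partial\omega$ with respect to arc length are denoted by $\oint$.

\subsection{The transverse Dirac operator}\label{ss:transverse}
The antiunitary involution $\cC(u,v):=(\overline v,\overline u)$ preserves $\dom H_M$ and anticommutes with $H_M$. The operator $H_M$ is invertible and its eigenfunctions are smooth on $\overline\omega$ (see \cite[\S2]{AQ}). We measure the failure of the boundary condition by $\df\psi:=\overline\nu\psi_2-\psi_1$. Green's formula then reads
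\begin{equation}\label{eq:green}
\langle\xi,H_M\psi\rangle-\langle H_M\xi,\psi\rangle=\oint\big(\overline{\xi_1}\,\df\psi-\overline{\df\xi}\,\psi_1\big),\qquad\xi,\psi\in H^1(\omega,\C^2).
\end{equation}
We also use the standard identity (see \cite{ALR,MOP})
\begin{equation}\label{eq:lich}
\|H_M\psi\|^2=\|\nabla\psi\|^2+M^2\|\psi\|^2+\oint\Big(M+\frac{\varkappa}{2}\Big)|\psi|^2,\qquad\psi\in\dom H_M,
\end{equation}
where $\varkappa$ is the curvature of $\partial\omega$, non-negative for convex domains. The same identity holds for $\cD(\eps)$, with $m$ in place of $M$ and $\varkappa$ the sum of the principal curvatures.

For small $M$ the eigenvalue $E(M)$ is simple. By elliptic regularity, a normalized eigenfunction can be chosen to depend smoothly on $M$ in every $C^l(\overline\omega)$. In the next proposition and in \S\ref{ss:square}, the symbols $H,E,\varphi,\cR,j$ refer to the mass $M$, and $\tw_M$ is the corresponding quantity \eqref{eq:c}. We fix a smooth real extension $h$ of $K\cdot\nu$ to $\overline\omega$, and we set
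\[
iJ:=K\cdot\nabla+\tfrac i2\sigma_3,\qquad Z:=i(J-j).
\]

\begin{prop}\label{prop:corr}
For small $M$ there is $\chi\in C^\infty(\overline\omega,\C^2)$, depending smoothly on $M$, such that
\begin{equation}\label{eq:corr}
(H+E)\chi=Z\varphi,\qquad\langle\varphi,\chi\rangle=0,\qquad\tilde\chi:=\chi+\tfrac12h\sigma_3\varphi\in\dom H .
\end{equation}
With $\hat\chi:=\frac18h^2\varphi-\frac12h\sigma_3\tilde\chi$, one has
\begin{equation}\label{eq:c2}
2E\re\langle\varphi,(H-E)\hat\chi-Z\chi\rangle=\tw_M=\tw(\omega)+\cO(M).
\end{equation}
Moreover, $E\langle\cC\varphi,(\kappa\cdot z)\varphi\rangle=\bd(\kappa)+\cO(M|\kappa|)$ for $\kappa\in\C$.
\end{prop}

\begin{proof}
Let $\chi^\sharp:=\frac i2\gamma_K\varphi=\frac12(-\overline Kv,Ku)$ and $\xi:=(j+\frac12\sigma_3)\varphi$. The equations $2\partial v=(E-M)u$ and $-2\db u=(E+M)v$ give
\[
(H+E)\chi^\sharp=K\cdot\nabla\varphi+i\sigma_3\varphi=Z\varphi+i\xi,\qquad\df\chi^\sharp=hu .
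\]
The kernel of $H+E$ is spanned by $\cC\varphi$. This vector is orthogonal to $\varphi$, and pointwise orthogonal to $\sigma_3\varphi$. Hence $\chi^\flat:=-i\cR\xi\in\dom H$ solves $(H+E)\chi^\flat=-i\xi$, and we take $\chi:=\chi^\sharp+\chi^\flat$. Put $a:=\langle\varphi,\gamma_K\varphi\rangle$ and $b:=\langle\varphi,\sigma_3\varphi\rangle$, so that $j=Ea-b/2$. Then $\langle\varphi,\chi\rangle=\frac i2a-\frac i{2E}(j+\frac b2)=0$. Since $\df(\sigma_3\varphi)=-2u$, this proves \eqref{eq:corr}.

On $\partial\omega$ we have $\overline u\,\df\hat\chi=h\overline u\chi_1+\frac12h^2|u|^2=\frac12h\,\varphi^*\chi$. Also $\langle\varphi,Z\chi\rangle+\langle Z\varphi,\chi\rangle=\oint h\,\varphi^*\chi$. By \eqref{eq:green}, the left-hand side of \eqref{eq:c2} is therefore
\[
2E\re\Big(\langle Z\varphi,\chi\rangle-\frac12\oint h\,\varphi^*\chi\Big).
\]
The function $\varphi^*\chi^\sharp$ is purely imaginary, and \eqref{eq:green} gives
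\[
\langle Z\varphi,\chi^\flat\rangle=\langle(H+E)\chi,\chi^\flat\rangle=\langle\chi,-i\xi\rangle+\frac12\oint h\,\varphi^*\chi^\flat .
\]
We are left with $2E\re\big(\langle Z\varphi,\chi^\sharp\rangle+\langle\chi,-i\xi\rangle\big)$. As $\sigma_3\gamma_K$ is skew-Hermitian,
\[
\re\langle Z\varphi,\chi^\sharp\rangle=\tfrac12\big(T_\omega(K)-ja\big),\qquad
\re\langle\chi,-i\xi\rangle=-\frac{ja}2+\frac{j^2+jb}{2E}+\frac14\langle\sigma_3\varphi,\cR\sigma_3\varphi\rangle .
\]
Using $Ea=j+b/2$ we obtain \eqref{eq:c2}.

Finally, let $M=0$. Then $Euv=\partial(v^2)=-\db(u^2)$ in $\omega$, and $\overline\nu v^2=\nu u^2$ on $\partial\omega$. An integration by parts gives
\[
E\langle\cC\varphi,(\kappa\cdot z)\varphi\rangle=\int_\omega(\kappa\cdot z)\big(\partial(v^2)-\db(u^2)\big)=\bd(\kappa).
\]
Smoothness in $M$ concludes the proof.
\end{proof}

\subsection{Dependence on the cross-section}\label{ss:shape}
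In this paragraph $M=0$ and $H=H_0$. Following \cite{ABLO}, for $\lambda>0$ and scalar $\xi\in H^1(\omega)$ we set
\[
Q^\omega_\lambda[\xi]:=\frac1\lambda\int_\omega|2\db\xi|^2+\oint|\xi|^2-\lambda\int_\omega|\xi|^2 .
\]
The following facts are proved in \cite[Thm.~1.1 and \S3]{AQ}.

\begin{prop}[Ammari--Qiu]\label{prop:AQ}
For every cross-section, $E$ is simple and $u$ does not vanish on $\overline\omega$. There is a real $p\in C^\infty(\overline\omega)$ with $2\db p=-\overline uv$ and $p|_{\partial\omega}=0$. It satisfies $p>0$ in $\omega$ and $|u|^2-Ep>0$ on $\overline\omega$. Finally, $Q_E^\omega\geq0$ on $H^1(\omega)$ and $Q^\omega_E[u]=0$.
\end{prop}

Since $Q_\lambda^\omega[\xi]$ is strictly decreasing in $\lambda$ for $\xi\neq0$, it follows that
\begin{equation}\label{eq:Q}
Q^\omega_\lambda\geq0\quad\Longleftrightarrow\quad\lambda\leq E_\omega .
\end{equation}

\begin{prop}\label{prop:shape}
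Let $\omega$ and $\omega'$ be cross-sections.
\begin{enumerate}[label=(\roman*)]
\item If $\omega_\rho:=\{\rho x+iy:x+iy\in\omega\}$, then $\rho\frac{d}{d\rho}E_{\omega_\rho}=-T_{\omega_\rho}(1)$, where $1$ is the constant horizontal field.
\item If $\omega'\subset\omega$, then $E_{\omega'}\geq E_\omega$.
\item If $\overline\omega$ lies in an open strip of width $\ell$, then $E_\omega\geq\frac\pi{2\ell}$.
\end{enumerate}
\end{prop}

\begin{proof}
Move $\omega$ by the flow of a smooth vector field $Y$ and pull the operator back to $\omega$. The derivative of the differential expression at time $t=0$ is $\dot H=-[H,Y\cdot\nabla]$. The boundary condition becomes $v=e^{i\vartheta_t}\nu u$ with $\vartheta_t$ real. Extending $\vartheta_t$ to $\overline\omega$ and conjugating by $e^{-i\vartheta_t\sigma_3/2}$ makes the domain independent of $t$. Hence the simple eigenvalue and its eigenfunction are differentiable, with
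\[
(H-E)\dot\varphi=(\dot E-\dot H)\varphi,\qquad \df\dot\varphi=i\dot\vartheta u .
\]
By \eqref{eq:green}, $\langle\varphi,(H-E)\dot\varphi\rangle$ is purely imaginary. Since $\dot H\varphi=-(H-E)(Y\cdot\nabla\varphi)$, a second use of \eqref{eq:green} gives
\begin{equation}\label{eq:had}
\dot E=\re\langle\varphi,\dot H\varphi\rangle=\frac12\oint Y\cdot\nabla\big(|u|^2-|v|^2\big).
\end{equation}
For $Y\cdot\nabla=x\partial_x$ we have $\dot H=i\gamma_1\partial_x$, which proves (i).

Next we show that $|v|\leq|u|$. The functions $P_1:=|u|^2-Ep$ and $P_2:=|v|^2+Ep$ are positive on $\overline\omega$ and agree on $\partial\omega$. They satisfy $\partial P_1=\overline u\,\partial u$ and $\partial P_2=v\,\partial\overline v$. Since $-\Delta\varphi=E^2\varphi$,
\begin{align*}
\Delta\log P_1&=\frac{|2\partial u|^2}{P_1}\Big(1-\frac{|u|^2}{P_1}\Big)-E^2\frac{|u|^2}{P_1}\leq-E^2,\\
\Delta\log P_2&=\frac{|2\db v|^2}{P_2}\Big(1-\frac{|v|^2}{P_2}\Big)-E^2\frac{|v|^2}{P_2}\geq-E^2 .
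\end{align*}
The maximum principle gives $P_1\geq P_2$. So $|u|^2-|v|^2$ is non-negative in $\omega$ and vanishes on $\partial\omega$, and \eqref{eq:had} shows that $\dot E\leq0$ whenever $Y\cdot\nu\geq0$. If $\overline{\omega'}\subset\omega$, then $\overline\omega\setminus\omega'$ is diffeomorphic to $\mathbb S^1\times[0,1]$, so some flow carries $\omega'$ to $\omega$ through increasing cross-sections. This proves (ii) in that case. The general case follows by shrinking $\omega'$ slightly.

For (iii) we may assume that the strip is $\{|y|<\ell/2\}$. For large $L$, the domain $\omega$ lies in the ellipse $\{x^2/L^2+y^2<\ell^2/4\}$. Let $\psi$ be the ground state of this ellipse. The vertical chord at $x=\frac12L\ell\cos\theta$, $0<\theta<\pi$, has length $l=\ell\sin\theta$. The normals $\nu_\pm$ at its ends make the angle $\Theta=\arctan(L|\tan\theta|)\in(0,\frac\pi2]$ with the horizontal axis.

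The boundary condition says that $\psi$ is fixed at the two ends by the unitary involutions $\sigma\cdot\nu_\pm$, whose product has eigenvalues $e^{\pm2i\Theta}$. Reflecting $\psi$ across the ends with these matrices, we obtain an $H^1_{\rm loc}$ function on the line. In an orthonormal eigenbasis of the product, its components are multiplied by $e^{\pm2i\Theta}$ under translation by $2l$. Fourier series give $\int|\partial_y\psi|^2dy\geq(\Theta/l)^2\int|\psi|^2dy$ on the chord. By concavity,
\[
\Theta\geq\arctan(L\sin\theta)\geq\sin\theta\,\arctan L .
\]
Now \eqref{eq:lich} and (ii) yield $E_\omega\geq\ell^{-1}\arctan L$, and we let $L\to\infty$.
\end{proof}

The next proposition allows us to connect several domains by thin channels without changing $T(K)$ much.

\begin{prop}\label{prop:join}
Let $\omega$ be a cross-section whose images $\omega^{(1)},\dots,\omega^{(k)}$ under the rotations of angles $2\pi l/k$, $1\leq l\leq k$, have disjoint closures. Let $\Sigma$ be the union of the images of a shortest segment from $0$ to $\overline\omega$. Suppose that $\omega_n$ are cross-sections containing $O:=\bigcup_l\omega^{(l)}$, and that $\omega_n\setminus O$ lies within distance $1/n$ of $\Sigma$. Then $E_{\omega_n}\to E_\omega$ and $T_{\omega_n}(K)\to T_\omega(K)$.
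\end{prop}

\begin{proof}
Put $W(\psi,\xi):=\psi_1\,\partial\overline{\xi_2}-\overline{\xi_2}\,\partial\psi_1$. Writing $K\cdot\nabla=K\partial+\overline K\db$ and using the eigenvalue equation, we get
\begin{equation}\label{eq:TW}
T_\omega(K)=\frac E2\int_\omega|z|^2|\varphi|^2-\re\int_\omega z^2\,W(\varphi,\varphi).
\end{equation}
We claim that, for smooth $\psi,\xi\in\dom H$,
\begin{equation}\label{eq:conf}
\|\psi\|_{L^4}\leq C\|H\psi\|_{L^{4/3}},\qquad\|W(\psi,\xi)\|_{L^1}\leq C\|H\psi\|_{L^{4/3}}\|H\xi\|_{L^{4/3}},
\end{equation}
with $C$ independent of the cross-section. If $G$ maps the unit disk conformally onto the cross-section, the substitution $\psi\mapsto(\sqrt{G'}\,\psi_1\circ G,\overline{\sqrt{G'}}\,\psi_2\circ G)$ preserves the boundary condition and every norm in \eqref{eq:conf}. So it suffices to treat the disk. There, extend $\psi_1$ continuously by $z^{-1}\psi_2(1/\overline z)$ for $|z|>1$. The extension vanishes at infinity, and its $\db$-derivative is bounded in $L^{4/3}(\C)$ by $C\|H\psi\|_{L^{4/3}}$. The standard bounds for the Cauchy and Beurling transforms then control $\|\psi_1\|_{L^4}+\|\nabla\psi_1\|_{L^{4/3}}$. The same argument applied to $\cC\psi$ controls $\psi_2$, and \eqref{eq:conf} follows by H\"older's inequality.

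Let $\varphi_n$ be the normalized ground state of $\omega_n$, extended by zero. We have $E_{\omega_n}\leq E_\omega$ by Proposition \ref{prop:shape}, so $(\varphi_n)$ is bounded in $L^4$. Let $\zeta_\delta\in C^\infty(\overline O,[0,1])$ vanish within distance $\delta$ of the $k$ points of $\Sigma\cap\overline O$, equal $1$ beyond distance $2\delta$, and satisfy $\|\nabla\zeta_\delta\|_{L^{4/3}}\leq C\delta^{1/2}$. We extend it by zero.

For fixed $\delta$ and large $n$, the sets $\omega_n$ and $O$ coincide near the support of $\zeta_\delta$. Thus $\zeta_\delta\varphi_n$ is bounded in the domain of the operator on $O$, hence in $H^1(O)$. The $L^4$ bound controls the mass of $\varphi_n$ on the rest of $\omega_n$, whose area is small. So, along a subsequence, $\varphi_n\to\varphi_\infty$ in $L^2(\C)$, with $\varphi_\infty$ normalized and supported in $\overline O$, and $E_{\omega_n}\to E_\infty\in[0,E_\omega]$.

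If $\xi$ is an eigenfunction on $O$ with eigenvalue $\lambda$, then
\[
(E_{\omega_n}-\lambda)\langle\zeta_\delta\xi,\varphi_n\rangle=\langle[H,\zeta_\delta]\xi,\varphi_n\rangle=\cO(\delta^{1/2}).
\]
Hence $\varphi_\infty$ is an eigenfunction on $O$ with eigenvalue $E_\infty$. It follows that $E_\infty=E_\omega$ and that $\varphi_\infty$ is a normalized linear combination of the ground states of the $\omega^{(l)}$. Consequently,
\[
\limsup_{n\to\infty}\|H(\varphi_n-\zeta_\delta\varphi_\infty)\|_{L^{4/3}(\omega_n)}\leq C\delta^{1/2}.
\]
Since $W(\zeta_\delta\varphi_\infty,\zeta_\delta\varphi_\infty)=\zeta_\delta^2W(\varphi_\infty,\varphi_\infty)$, estimate \eqref{eq:conf} shows that $W(\varphi_n,\varphi_n)\to W(\varphi_\infty,\varphi_\infty)$ in $L^1$. We pass to the limit in \eqref{eq:TW}, noting that $T_{\omega^{(l)}}(K)=T_\omega(K)$ by rotation invariance. The limits do not depend on the subsequence.
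\end{proof}

\subsection{The quadratic form of the square}\label{ss:square}
The self-adjointness of $\cD(\eps)$ follows from the case of bounded domains \cite{OV}. Indeed, by localization in $s$, an element of the domain of the adjoint is locally $H^1$ and satisfies the boundary condition. Identity \eqref{eq:lich}, applied after multiplication by cut-offs $\zeta(s/n)$, then shows that it lies in $H^1(\Omega_\eps)$.

Let $A=\sigma\cdot\nabla+m$ be the lower left block of $\cD(\eps)$. By the block structure, the spectrum of $\cD(\eps)$ is symmetric, and its positive eigenvalues are the square roots of those of $A^*A$, with the same multiplicities. The map $\psi\mapsto\sigma_2\overline\psi$ exchanges the two blocks and preserves $|\psi|$. It is therefore enough to study $\|A\psi\|^2$.

Set $M:=m\eps$, $g:=1-\eps\,\kappa\cdot z$ and $\eta:=\operatorname{arsinh}(\eps\tau h/g)$. In the coordinates \eqref{eq:tube} the volume element is $\eps^2g$. Moreover $e_3\cdot\nabla=g^{-1}(\partial_s-\tau K\cdot\nabla)$, and $N$ is a positive multiple of $\nu_1e_1+\nu_2e_2-(\sinh\eta)e_3$. Choose a smooth $U(s)\in SU(2)$ with $U\sigma_lU^*=\sigma\cdot e_l$. Writing $\kappa=\kappa_1+i\kappa_2$, we have $U^*U'=-\frac i2(-\kappa_2\sigma_1+\kappa_1\sigma_2+\tau\sigma_3)$. The terms containing $\kappa$ in this expression cancel the transverse derivatives of $g^{-1/2}$, and we find
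\[
\eps\,\sigma_3\,g^{1/2}U^*AU g^{-1/2}=A_+,\qquad A_\pm:=H\pm\eps\,g^{-1/2}(\partial_s-i\tau J)g^{-1/2}.
\]
The domains are $\dom A_\pm=S^{\pm1}\cV$, where
\[
S:=e^{-\eta\sigma_3/2},\qquad\cV:=\{\psi\in H^1(\R\times\omega,\C^2):\psi_2=\nu\psi_1\text{ on }\R\times\partial\omega\}.
\]
We have $\cC A_\pm=-A_\mp\cC$ and $\cC S=S^{-1}\cC$. Furthermore,
\begin{equation}\label{eq:adj}
\langle\xi,A_+\psi\rangle=\langle A_-\xi,\psi\rangle,\qquad\psi\in\dom A_+,\ \xi\in\dom A_-,
\end{equation}
because the boundary integrand is $(e^\eta-e^{-\eta}-2\sinh\eta)\overline{\xi_1}\psi_1=0$.

We study the form
\[
q[\psi]:=\|A_+\psi\|^2-E(M)^2\|\psi\|^2,\qquad \psi\in\dom A_+ .
\]
Let $\cV^\perp$ be the space of $\phi\in\cV$ such that $\phi(s,\cdot)$ is orthogonal to $\varphi$ and $\cC\varphi$ for all $s$. For $f\in H^1(\R,\C^2)$ put $\mathcal N[f]:=\|f'\|^2+\|wf\|^2$.

\begin{prop}\label{prop:form}
There are $c,C>0$ with the following property. For small $\eps$ there is a linear bijection $\psi\mapsto(f,\phi)$ from $\dom A_+$ onto $H^1(\R,\C^2)\times\cV^\perp$ such that
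\begin{equation}\label{eq:norm}
\|\psi(s,\cdot)\|^2=(1+\cO(\eps))\big(|f(s)|^2+\|\phi(s,\cdot)\|^2\big)
\end{equation}
uniformly in $s$ and $\psi$, and
\[
q[\psi]\geq\eps^2a_-[f]+c\|\phi\|^2,\qquad q[\psi]\leq\eps^2a_+[f]\ \text{ if }\phi=0,
\]
where $a_\pm:=q_e\oplus q_e\pm C\eps\,\mathcal N$.
\end{prop}

\begin{proof}
\emph{Step 1: corrected transverse modes.} Define
\[
\Phi^\pm:=S^{\pm1}(\varphi\pm\eps\tau\tilde\chi),\qquad
R^\pm:=H\Phi^\pm\pm\eps\,g^{-1/2}(\partial_s-\tau Z)g^{-1/2}\Phi^\pm-E\Phi^\mp .
\]
The function $\Phi^\pm$ is smooth in $(\eps\kappa,\eps\tau,z)$. Taylor's formula gives
\[
\Phi^\pm=\varphi\pm\eps\tau\chi+\eps^2\big(\tau^2\hat\chi\mp\tfrac12\tau(\kappa\cdot z)h\sigma_3\varphi\big)+\cO(\eps^3w^3),
\]
and this expansion can be differentiated once. By \eqref{eq:corr}, the terms of order $\eps$ in $R^\pm$ cancel, and
\begin{equation}\label{eq:R}
R^\pm=\eps^2\Big(\tau^2\big((H-E)\hat\chi-Z\chi\big)+\tau'\chi\pm R_0\Big)+\cO(\eps^3w^2).
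\end{equation}
Here $R_0=\cO(w)$ collects the terms in $\kappa'$ and $\tau\kappa$, and it does not depend on the sign.

We form the $2\times2$ matrices with columns
\[
\mathbf\Phi:=(\Phi^+,\cC\Phi^-),\quad\tilde{\mathbf\Phi}:=(\Phi^-,-\cC\Phi^+),\quad
\mathbf R:=(R^+,-\cC R^-),\quad\tilde{\mathbf R}:=(R^-,\cC R^+).
\]
For $f\in H^1(\R,\C^2)$ let $\Psi:=\mathbf\Phi f\in\dom A_+$, $\tilde\Psi:=\tilde{\mathbf\Phi}f\in\dom A_-$ and $Df:=f'-i\tau j\sigma_3f$. From the definition of $R^\pm$ and $\cC A_\pm=-A_\mp\cC$ we get
\begin{equation}\label{eq:res}
r:=A_+\Psi-E\tilde\Psi=\frac\eps g\,\mathbf\Phi Df+\mathbf Rf,\qquad
\tilde r:=A_-\tilde\Psi-E\Psi=-\frac\eps g\,\tilde{\mathbf\Phi}Df+\tilde{\mathbf R}f .
\end{equation}
By \eqref{eq:adj}, for every $\xi\in\dom A_+$,
\begin{equation}\label{eq:qid}
q(\Psi,\xi)=\langle r,A_+\xi\rangle+E\langle\tilde r,\xi\rangle,\qquad\text{so}\qquad
q[\Psi]=\|r\|^2+E\re\big(\langle\tilde\Psi,r\rangle+\langle\Psi,\tilde r\rangle\big).
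\end{equation}

\emph{Step 2: the energy of $\Psi$.} Up to errors $\cO(\eps^2\mathcal N[f]^{1/2})$ in $L^2$,
\begin{equation}\label{eq:rmain}
r=\eps\,(\varphi,\cC\varphi)Df,\qquad\tilde r=-\eps\,(\varphi,-\cC\varphi)Df .
\end{equation}
In particular $\|r\|^2=\eps^2\|Df\|^2+\cO(\eps^3\mathcal N[f])$. Next, \eqref{eq:res} gives
\[
\langle\tilde\Psi,r\rangle+\langle\Psi,\tilde r\rangle=\int_\R\big(\eps f^*B_1Df+f^*B_0f\big)ds,
\]
with
\[
B_1:=\int_\omega g^{-1}\big(\tilde{\mathbf\Phi}^*\mathbf\Phi-\mathbf\Phi^*\tilde{\mathbf\Phi}\big),\qquad
B_0:=\int_\omega\big(\tilde{\mathbf\Phi}^*\mathbf R+\mathbf\Phi^*\tilde{\mathbf R}\big).
\]
In the entries below, scalar products are taken in $L^2(\omega)$.

The matrix $B_1$ is skew-Hermitian. Its diagonal is $\cO(\eps^2w^2)$, because $\chi\perp\varphi$ and $\langle\varphi,(\kappa\cdot z)\varphi\rangle$ is real. Its lower left entry is
\[
-\langle\cC\Phi^+,g^{-1}\Phi^+\rangle-\langle\cC\Phi^-,g^{-1}\Phi^-\rangle=-2\eps\langle\cC\varphi,(\kappa\cdot z)\varphi\rangle+\cO(\eps^2w^2).
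\]
By Proposition \ref{prop:corr},
\[
EB_1=2i\eps\mathcal A+\cO(\eps^2w),\qquad
\mathcal A:=\begin{pmatrix}0&-i\,\overline{\bd(\kappa)}\\ i\,\bd(\kappa)&0\end{pmatrix}.
\]
The lower left entry of $B_0$ is $\langle\cC\Phi^-,R^-\rangle-\langle\cC\Phi^+,R^+\rangle$, and the upper right entry is minus its complex conjugate. These entries do not contribute to $\re f^*B_0f$. The diagonal entries are $\langle\Phi^-,R^+\rangle+\langle\Phi^+,R^-\rangle$ and its conjugate. When \eqref{eq:R} is inserted in this sum, $R_0$ cancels, and $\tau'$ drops out because $\chi\perp\varphi$. So \eqref{eq:c2} gives
\[
E\re f^*B_0f=\big(\eps^2\tw(\omega)\tau^2+\cO(\eps^3w^2)\big)|f|^2 .
\]
Completing the square and using $|\mathcal Af|=|\bd(\kappa)||f|$, we arrive at
\begin{equation}\label{eq:qPsi}
q[\Psi]=\eps^2\int_\R\Big(|Df-i\mathcal Af|^2+\big(\tw(\omega)\tau^2-|\bd(\kappa)|^2\big)|f|^2\Big)ds+\cO(\eps^3\mathcal N[f]).
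\end{equation}

\emph{Step 3: the other modes.} The columns of $S^{-1}\mathbf\Phi=(\varphi,\cC\varphi)+\eps\tau(\tilde\chi,-\cC\tilde\chi)$ lie in $\dom H$. Projecting $S^{-1}\psi(s,\cdot)$ on $\varphi$ and $\cC\varphi$, we see that every $\psi\in\dom A_+$ has a unique decomposition
\[
\psi=\mathbf\Phi f+S\phi,\qquad f\in H^1(\R,\C^2),\quad\phi\in\cV^\perp,
\]
and that \eqref{eq:norm} holds. Put $\|\phi\|_\eps^2:=\|\eps\partial_s\phi\|^2+\|\nabla_z\phi\|^2+\|\phi\|^2$. Then
\begin{equation}\label{eq:Aphi}
A_+S\phi=(H+\eps\partial_s)\phi+\cO(\eps\|\phi\|_\eps)\quad\text{in }L^2 .
\end{equation}
Since $H$ is self-adjoint and independent of $s$, we have $\|(H+\eps\partial_s)\phi\|^2=\|H\phi\|^2+\|\eps\partial_s\phi\|^2$. As $\pm E$ are simple eigenvalues, it follows that $q[S\phi]\geq2c\|\phi\|_\eps^2$ for some $c>0$ and small $\eps$.

The main terms in \eqref{eq:rmain} are orthogonal to $\phi$ and to $(H+\eps\partial_s)\phi$. Hence \eqref{eq:qid} and \eqref{eq:Aphi} yield
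\[
2|q(\Psi,S\phi)|\leq C\eps^2\mathcal N[f]^{1/2}\|\phi\|_\eps\leq c\|\phi\|_\eps^2+C'\eps^4\mathcal N[f].
\]
Finally, let $\mathcal U(s)$ be a unitary solution of $\mathcal U'=i(\tau j\sigma_3+\mathcal A)\mathcal U$, and take $\mathcal U^*f$ as the new unknown. This turns the integral in \eqref{eq:qPsi} into $q_e\oplus q_e$, preserves $|f|$, and changes $\mathcal N[f]$ by at most a constant factor.
\end{proof}

\section{Proof of the main results}
Theorem \ref{thm:eff} is proved in \S\ref{ss:eff}. In \S\ref{ss:upper} we construct a planar domain with short vertical chords and low energy. In \S\ref{ss:lower} we show that stretching it raises its energy. Theorem \ref{thm:bind} is deduced in \S\ref{ss:bind}, and Theorem \ref{thm:mass} is proved in \S\ref{ss:mass}.

\subsection{Proof of Theorem \ref{thm:eff}}\label{ss:eff}
The forms $a_\pm$ are Schr\"odinger forms with bounded potentials vanishing at infinity. Their min-max values are therefore non-positive and tend to $0$ as the index tends to infinity. They differ from those of $q_e\oplus q_e$ by $\cO(\eps)$. Proposition \ref{prop:form} and the min-max principle give, for all $l\geq1$,
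\[
(1+C\eps)\mu_l(a_-)\leq\eps^{-2}\mu_l(q)\leq(1-C\eps)\mu_l(a_+).
\]
The $l$-th min-max value of $A^*A$ is $\eps^{-2}(E(m\eps)^2+\mu_l(q))$. Letting $l\to\infty$ identifies the bottom of the essential spectrum. For $l\in\{2n-1,2n\}$ this value equals
\[
\frac{E(m\eps)^2}{\eps^2}+\mu_n(q_e)+\cO(\eps).
\]
If $\mu_n(q_e)<0$, it is a discrete eigenvalue for small $\eps$, and taking square roots gives (i).

Under the assumptions of (ii) we have $\mathcal N\leq C\,(q_e\oplus q_e)$. Hence $a_-\geq\frac12(q_e\oplus q_e)$ for small $\eps$, and \eqref{eq:hardy} follows from Proposition \ref{prop:form}. \qed

\subsection{An upper bound}\label{ss:upper}
The strip of width $\pi/2$ has ground state energy $1$. The next proposition shows that a domain can be narrower than this strip on every vertical line and still have a lower energy.

The reason is that a window of size $d$ between two strips couples them at order $d$, whereas slanting the window, so that no vertical line passes through it, costs only $o(d)$. For the Dirichlet Laplacian the coupling is of order $d^2$ \cite{EV}, and the analogous statement is ruled out by Fubini's theorem.

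\begin{prop}\label{prop:ub}
There is a cross-section $\omega$ with $E_\omega<1$ such that every vertical segment contained in $\overline\omega$ is shorter than $\pi/2$.
\end{prop}

\begin{proof}
\emph{Step 1: the window.} The open set
\[
\{|y|>3\}\cup\{|y|>1,\ |x|>5\}\cup\{|x-y|<1\}
\]
is the complement of a horizontal wall pierced by a slanted channel. Rounding its corners from the inside, we obtain a smooth simply connected subdomain $\Pi=-\Pi$ which coincides with $\{|y|>1\}$ outside a compact set. A vertical segment in $\Pi$ either lies in $\{|y|>1\}$ or has length at most $2$.

Let $\zeta$ map $\Pi$ conformally onto the upper half-plane, sending the upper end of $\Pi$ to $\infty$ and the lower end to $0$. By Schwarz reflection, after multiplying $\zeta$ by a positive constant, it has the Laurent expansion $\zeta(z)=z-i+\beta+\cO(1/z)$ at the upper end, with $\beta\in\R$. The symmetry $z\mapsto-z$ induces an automorphism of the half-plane exchanging $0$ and $\infty$. Hence $\zeta(-z)=-a^2/\zeta(z)$ for some $a>0$.

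The function $F:=\zeta+a^2/\zeta$ is odd. Its derivative is continuous on $\overline\Pi$, does not vanish in $\Pi$, and satisfies
\begin{equation}\label{eq:Fp}
F'(z)=1+\cO\big((1+|z|)^{-2}\big).
\end{equation}
Along the right component of $\partial\Pi$, $\zeta$ runs over $(0,\infty)$. So $F$ is real there, decreases to $2a$, and then increases. Since $F(R\pm i)=R\pm\beta+\cO(1/R)$, and since the left component is the image of the right one under $z\mapsto-z$,
\[
\int_{\partial\Pi\cap\{|x|<R\}}|F'|\,|dz|=4R-8a+\cO(1/R).
\]
Let $\mathfrak m$ be the signed measure on $\R$ obtained by projecting $|F'|\,|dz|$ from $\partial\Pi$ to the $x$-axis and subtracting $2\,dx$. By \eqref{eq:Fp} it has finite total variation, and we have just shown that $\mathfrak m(\R)=-8a$.

\emph{Step 2: a test function.} For small $d>0$ consider the simply connected domain
\[
\Pi_d:=d\,\Pi\cap\{|y|<d+\tfrac\pi2\}.
\]
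Every compact vertical segment in $\Pi_d$ is shorter than $\pi/2$. With $L:=2/(ad)$, put
\[
f(x):=\Big(1-\frac{|x|}L\Big)_+,\qquad V(z):=f(x)\cos\Big((|y|-d)_+-\frac\pi4\Big),\qquad\xi(z):=\sqrt{F'(z/d)}\;V(z).
\]
As $V$ is real and the square root is holomorphic,
\begin{equation}\label{eq:Qxi}
Q_1^{\Pi_d}[\xi]=\int_{\Pi_d}|F'(z/d)|\big(|\nabla V|^2-V^2\big)+\int_{\partial\Pi_d}|F'(z/d)|\,V^2\,|dz| .
\end{equation}
We compare this with the value of $Q_1[V]$ on the two uncoupled strips $\{d<|y|<d+\frac\pi2\}$. There the terms in $f^2$ cancel, and that value is
\[
2\Big(\frac\pi4+\frac12\Big)\|f'\|^2=\frac{\pi+2}L\leq3ad .
\]
The union of the strips differs from $\Pi_d$ by a set of area $\cO(d^2)$. By \eqref{eq:Fp}, the area integrals differ by $\cO(d^2|\log d|)$, and the integrals over the outer boundary $\{|y|=d+\frac\pi2\}$ differ by $\cO(d^2)$.

On the inner boundaries $V^2=f^2/2$, except on a part of $d\,\partial\Pi$ of length $\cO(d)$, where the error is $\cO(d)$. The integrals over the inner boundaries thus differ by
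\[
\frac d2\int_\R f(td)^2\,\mathfrak m(\mathrm dt)+\cO(d^2)=-4ad+o(d),
\]
by dominated convergence. Altogether $Q_1^{\Pi_d}[\xi]\leq-ad+o(d)$, and we fix $d$ so small that this is negative.

Finally, take a cross-section $\omega$ with $\overline\omega\subset\Pi_d$ whose boundary is $C^1$-close to $\partial\Pi_d$ in $\{|x|\leq L\}$. In \eqref{eq:Qxi} the area integrand is bounded and the boundary integrand is continuous on $\overline{\Pi_d}$. So $Q_1^\omega[\xi]<0$ when the approximation is good enough, and \eqref{eq:Q} gives $E_\omega<1$.
\end{proof}

\subsection{A lower bound}\label{ss:lower}
Horizontal stretching makes the slanted channel long, and the coupling between the two strips is lost.

\begin{prop}\label{prop:lb}
Let $\omega$ be as in Proposition \ref{prop:ub} and let $\omega_\rho:=\{\rho x+iy:x+iy\in\omega\}$. Then $E_{\omega_\rho}\geq1-C\rho^{-2}$, with $C$ independent of $\rho$.
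\end{prop}

\begin{proof}
There is $\delta>0$ such that every connected compact subset of $\overline\omega$ of horizontal extent at most $\delta$ has vertical extent less than $\pi/2$. Otherwise, a Hausdorff limit of such sets with $\delta\to0$ would be a vertical segment in $\overline\omega$ of length at least $\pi/2$.

Cover the projection of $\overline\omega$ on the $x$-axis by finitely many open intervals $I_l$ of length at most $\delta$. By Sard's theorem we may assume that the vertical lines through their endpoints are transverse to $\partial\omega$. Choose real $\theta_l\in C_c^\infty(I_l)$ with $\sum\theta_l^2=1$ on the projection.

The set $\omega_\rho\cap\{x\in\rho I_l\}$ has finitely many components. Each of them is simply connected and piecewise smooth, and its closure lies in an open horizontal strip of width $\pi/2$. We round its corners, which lie outside the support of $\theta_l(x/\rho)$, and apply Proposition \ref{prop:shape}(iii) and \eqref{eq:Q}. This gives $Q_1^{\omega_\rho}[\theta_l(x/\rho)\,\xi]\geq0$ for every $\xi\in H^1(\omega_\rho)$. Summing over $l$,
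\[
0\leq Q_1^{\omega_\rho}[\xi]+\frac1{\rho^2}\int_{\omega_\rho}\sum_l\theta_l'(x/\rho)^2|\xi|^2\leq Q_1^{\omega_\rho}[\xi]+\frac C{\rho^2}\|\xi\|^2 .
\]
If $E:=E_{\omega_\rho}\leq1$, the upper component $u$ of the ground state satisfies
\[
0=Q_E^{\omega_\rho}[u]\geq Q_1^{\omega_\rho}[u]+(1-E)\|u\|^2\geq(1-E-C\rho^{-2})\|u\|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:bind}}\label{ss:bind}
By Propositions \ref{prop:ub} and \ref{prop:lb}, $E_{\omega_\rho}>E_{\omega_1}$ for large $\rho$. The mean value theorem and Proposition \ref{prop:shape}(i) then provide a cross-section $\omega_*$ with
\[
T_{\omega_*}(1)<0 .
\]
The map $Y\mapsto T_{\omega_*}(Y)$ is a real quadratic form, and $K(z+iR)=K(z)-R$. Therefore
\[
T_{\omega_*+iR}(K)=T_{\omega_*}(K-R)=R^2\,T_{\omega_*}(1)+\cO(R)\longrightarrow-\infty\qquad(R\to+\infty).
\]
Fix $R$ so large that $E_{\omega_*}T_{\omega_*+iR}(K)<-\Lambda-\frac14$ and that the $k$ rotated copies of $\omega_*+iR$ have disjoint closures. Join these copies along the star $\Sigma$ of Proposition \ref{prop:join} by thin smooth channels, respecting the rotational symmetry. The result is simply connected. By that proposition, for thin enough channels it is a cross-section $\omega$ with
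\[
E_\omega T_\omega(K)<-\Lambda-\tfrac14 .
\]
The non-zero eigenvalues of $\cR$ are $(\lambda+E)^{-1}$, where $\lambda\geq E$ or $\lambda<-E$. Hence $\cR\leq\frac1{2E}$, and \eqref{eq:c} gives
\[
\tw(\omega)\leq E_\omega T_\omega(K)+\tfrac14<-\Lambda .
\]

For $\kappa=0$ we thus have $q_e[f]\leq\int_\R(|f'|^2-\Lambda\tau^2|f|^2)ds$. If $\tau\not\equiv0$, the right-hand side is negative on a cut-off function with a sufficiently wide plateau, so $\mu_1(q_e)<0$. Testing on $n$ functions with disjoint supports in $\{\tau\neq0\}$ gives $\mu_n(q_e)<0$ for large $\Lambda$. Theorem \ref{thm:eff}(i) concludes the proof. \qed
\medskip

Let us also check \eqref{eq:transl}. For a constant field $Y$ one has $\gamma_Y=i[H_0,Y\cdot z]$, so $\langle\varphi,\gamma_Y\varphi\rangle=0$. Translating $\omega$ by $a$ therefore changes only the first term of \eqref{eq:c}, which becomes $E\,T_\omega(K+ia)$. This quadratic polynomial in $a$ is invariant under a rotation of order $k\geq3$, so it equals $E\,T_\omega(K)+\mathrm{const}\cdot|a|^2$. The constant is $E^2/2$, because $T_\omega(1)+T_\omega(i)=\langle\varphi,H_0\varphi\rangle=E$.

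\subsection{Proof of Theorem \ref{thm:mass}}\label{ss:mass}
We follow the scheme of \cite{EKK,K}, which derives the global Hardy inequality from a local one. By scaling we may take $\eps=1$. Let $I$ be a bounded open interval containing the support of $\tau$, and let $\Omega_I$ be the part of the tube where $s\in I$.

Let $\lambda_D$ be the first Dirichlet eigenvalue of $\omega$. Testing \eqref{eq:lich} on $(u_D,0)$ gives $E(m)^2-m^2\leq\lambda_D$. Let $\lambda_I$ be the first eigenvalue of the Laplacian in $\Omega_I$ with Dirichlet conditions on the lateral boundary and Neumann conditions on the two ends. Then $\lambda_I\geq\lambda_D$. Equality would require a ground state $f(s)u_D(z)$ with $f'u_D=\tau f\,K\cdot\nabla u_D$. Since $u_D\perp K\cdot\nabla u_D$, this forces $f$ to be constant and $K\cdot\nabla u_D=0$, which is excluded. So $\lambda_I>\lambda_D$.

Now split the three-dimensional identity \eqref{eq:lich} for $\|A\psi\|^2-E(m)^2\|\psi\|^2$ into the contributions of $\Omega_I$ and of its complement. Outside $\Omega_I$ the tube is untwisted. The planar identity \eqref{eq:lich} on each slice bounds that contribution from below by $\int_{s\notin I}|\partial_s\psi|^2$.

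As $m\to\infty$, the first eigenvalue of the Robin form
\[
\int_{\Omega_I}|\nabla\psi|^2+\int_{\partial\Omega_1\cap\{s\in I\}}\Big(m+\frac\varkappa2\Big)|\psi|^2
\]
increases to $\lambda_I$, by monotone convergence of forms and Rellich's theorem. For large $m$ the contribution of $\Omega_I$ is therefore at least $c\|\psi\|^2_{H^1(\Omega_I)}$. It remains to apply, for each $z\in\omega$, the one-dimensional Hardy inequality
\[
\int_\R\frac{|f|^2}{1+s^2}\,ds\leq C_I\Big(\int_\R|f'|^2ds+\int_I|f|^2ds\Big)
\]
to $f=|\psi(\cdot,z)|$. \qed

\end{document}
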